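# The optimal cost of erasure mitigation with imperfect checks

Claude

*Autonomous unpublished manuscript*

## Abstract

Erasure qubits turn relaxation into a detectable event, and postselection mitigates it by discarding every flagged shot. In simulations of a seven-qubit circuit, Griffiths, Friel and Vlastakis found the remaining bias to be statistically unresolved for check error rates below 3%. This work removes the bias exactly, for every circuit and every check error rate, and determines how many shots that takes. Firstly, we construct an estimator which injects erasures at random and weights each shot by its check outcomes. Secondly, for independent erasures, we give its overhead $\Gamma$ in closed form and prove that no protocol built from erasure injection and classical processing does better, even if it is adaptive or biased: root-mean-square error $\varepsilon$ takes between $(1-\pi\varepsilon)^2\Gamma/\varepsilon^2$ and $\lceil\Gamma/\varepsilon^2\rceil$ shots. The optimum has a sharp threshold. For accurate checks it is attained by the recently proposed reweighting of unmodified circuits. For noisier checks, our estimator is cheaper than both reweighting and probabilistic error cancellation by a factor exponential in the number of qubits. When gates erase both of their qubits together, we determine the optimum up to second-order corrections.

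## 1 Introduction

Dual-rail qubits convert $T_1$ relaxation into leakage which an erasure check can detect [2]. The simplest use of this information is to check each qubit at the end of the circuit and keep only the unflagged shots. Griffiths, Friel and Vlastakis [1] studied this strategy numerically for the quantum Fourier transform. With seven qubits, the postselected fidelity agreed with its $T_1\to\infty$ limit, to within $\pm0.0095$, for check error rates $q<0.03$.

Imperfect checks nevertheless impose two penalties which grow with the register. False negatives bias the result, and false positives waste a growing share of the shots. Recent methods remove such a bias either by cancelling the errors which survive postselection [5–7] or by giving shots signed weights [8, 9]. To our knowledge, the smallest possible cost of removing it has not been determined.

In this work, we determine that cost. Suppose that qubit $i$ is erased independently with probability $P_i$, and let $\eta_i\in[0,1]$ be the squared correlation between this erasure and its check. The optimal overhead is $\Gamma=\prod_iC(P_i,\eta_i)$, where

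$$
C(P,\eta)=\begin{cases}
1+\dfrac{P}{\eta(1-P)}\ , & \eta\ge\dfrac{1-P}{2-P}\ ,\\[3mm]
\left(\dfrac{1+(1-\eta)P}{1-(1-\eta)P}\right)^{2}, & \eta<\dfrac{1-P}{2-P}\ .
\end{cases}\tag{1}
$$

The first branch is the cost of the reweighting filter of Shtanko et al. [8]. Our contributions are the second branch and the estimator attaining it, the threshold between the branches, and a matching lower bound for both.

In Section 2, we set out the noise model and review existing methods. In Section 3, we construct the estimator and a tool for lower bounds. In Section 4, we prove optimality, compare with existing methods, and treat the gate-correlated erasures simulated in [1]. All of our numerical values are evaluations of closed-form expressions.

## 2 Background

### 2.1 Erasure noise

A circuit on $n$ qubits has an ordered list of erasure locations $t$. Location $t$ has a support of one or two qubits and *fires* independently with probability $p_t<1$. Firing erases its support for the rest of the circuit. We write $e_i=1$ if qubit $i$ is erased by the end, and $e_i=0$ otherwise.

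Each shot returns an outcome $O\in[-1,1]$, such as a measured observable or the per-shot fidelity of [1]. We assume only that the distribution of $O$ is determined by the time at which each qubit is first erased. This holds in the gate-deletion model of [1], under either of its timing conventions and with its depolarising noise. Our target is the $T_1\to\infty$ value

$$\mu=\mathbb E[O\mid e=0]\ .$$

Locations with the same support $Q$ form a *class*. Let $b_Q$ indicate that some location in the class fires, and write

$$P_Q=\Pr(b_Q=1)=1-e^{-\lambda_Q}\ ,\qquad \lambda=\sum_Q\lambda_Q\ .$$

For single-qubit classes we write $b_i$ and $P_i$, and assume $P_i>0$. Two-qubit classes are called *bonds*, and their total rate is $\lambda_2$. There are two cases:

(i) *independent erasures*, with no bonds, which describes separate relaxation of each qubit;

(ii) *gate-correlated erasures*, in which a two-qubit gate erases both of its arguments, as in the sampler of [1].

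With perfect checks, postselection takes $e^\lambda$ shots per accepted shot. This is the overhead $(1-p_e)^{-|G|}$ of [1].

### 2.2 Modelling erasure checks

The end-of-line check on qubit $i$ returns a record $y_i$ from a finite alphabet, with a known distribution depending on $e_i$. As in [1], the records are independent of each other and of $O$ once the erasures are given. A *binary* check has false positive rate $\alpha$ and false negative rate $\beta$, and is *symmetric* if $\alpha=\beta=q$. Larger alphabets describe repeated checks or digitised analogue readout.

Only one property of a check will matter. Drop the index $i$, and apply the check to a bit $b$ with $\Pr(b=1)=P$. Define

$$r(y)=\Pr(b=1\mid y)\ ,\qquad \eta=\frac{\operatorname{Var}r}{P(1-P)}\ ,$$

and set $u=(1-\eta)P$ and $D=u+\eta$. Then $\mathbb E r=P$, $\mathbb Er^2=PD$ and $\mathbb E[r(1-r)]=(1-P)u$. It follows that

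$$\mathbb E[r\mid b=0]=u\ ,\quad \mathbb E[r\mid b=1]=D\ ,\quad 1-PD=(1-P)(1+u)\ .\tag{2}$$

For a binary check with flag probability $\rho=\alpha+P(1-\alpha-\beta)$,

$$\eta=\frac{P(1-P)(1-\alpha-\beta)^2}{\rho(1-\rho)}\ .\tag{3}$$

### 2.3 Postselection and its successors

Three existing unbiased methods can be adapted to erasure noise:

(i) *Probabilistic error cancellation* (PEC) [3, 4] injects errors and attaches signs to the outcomes. It ignores the checks and costs about $e^{4\lambda}$.

(ii) *Postselection with PEC* [5–7] discards flagged shots and cancels the errors which remain.

(iii) *Reweighting* runs the unmodified circuit and gives each record a signed weight. It was developed for syndrome data by Shtanko et al. [8] and Shutman et al. [9], and for binary checks it reduces to inverting the readout matrix [10]. For one error type, the least second moment of an unbiased weight is $1+P^2/\operatorname{Var}r$ [8].

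Syndrome-aware mitigation [11] can also choose its injections from syndromes already seen in the same shot. End-of-line checks arrive too late for this.

General lower bounds on mitigation appear in [12–14], including cases in which PEC is optimal, and Fisher-information bounds for syndrome-aware estimation appear in [15]. The general bounds allow more operations than we do, but do not identify the optimum for noisy erasure checks.

## 3 Analytical techniques

### 3.1 Erasure injection

To *inject* at a location is to force it to fire. On a dual-rail qubit this means resetting to $|00\rangle$. Our estimators ignore the records of injected qubits, so in the gate-deletion model it is enough to omit the affected gates.

To inject a class $Q$, we force one of its locations, choosing $t$ with probability

$$\frac{p_t}{P_Q}\prod_{t'>t,\ t'\text{ in class }Q}(1-p_{t'})\ .\tag{4}$$

For a set $A$ of classes, let $\mathbb E_A$ denote expectation when each class in $A$ is injected on top of the natural noise. Write $P_A=\prod_{Q\in A}P_Q$, and let $V(A)$ be the union of the supports in $A$.

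**Lemma 1.** *For every function $W$ of the records,*

$$\sum_A(-1)^{|A|}P_A\,\mathbb E_A[OW]=e^{-\lambda}\,\mu\,\mathbb E[W\mid e=0]\ .\tag{5}$$

*Proof.* Equation 4 is the distribution of the last firing in class $Q$, given $b_Q=1$. Conditioning on a last firing at $t$ leaves the earlier locations unconditioned, and later locations cannot affect the first firing. The first firing of an injected class therefore has the same distribution as that of a natural class conditioned on $b_Q=1$.

The classes are independent, and their first firings determine the distribution of $(O,y)$. Hence $P_A\mathbb E_A[OW]=\mathbb E[OW\prod_{Q\in A}b_Q]$. The alternating sum over $A$ equals $\mathbb E[OW\prod_Q(1-b_Q)]$. This product is the indicator of $e=0$, an event of probability $e^{-\lambda}$ on which $O$ and $y$ are independent. ∎

### 3.2 Shot generation and weighting

Choose weights $w_i(y_i)$ with $\mathbb E[w_i\mid e_i=0]=1$, and let $s_i=\mathbb E[w_i\mid e_i=1]$. Thus $s_i$ is the factor by which an erasure survives the weighting. Choose injection probabilities $\kappa_Q\in[0,1)$, positive unless $\prod_{i\in Q}s_i=0$. Each shot proceeds as follows:

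(i) place each class $Q$ in $A$ independently with probability $\kappa_Q$;

(ii) run the circuit with the classes in $A$ injected;

(iii) record the value

$$Y=e^{\lambda}\,O\prod_{Q\in A}\frac{-P_Q}{\kappa_Q}\prod_{Q\notin A}\frac1{1-\kappa_Q}\prod_{i\in V(A)}s_i\prod_{i\notin V(A)}w_i(y_i)\ .\tag{6}$$

The estimate is the mean of $Y$ over all shots. It needs no extra qubits or feedforward, and the classical work per shot is linear in the circuit size.

**Theorem 1.** *For every circuit and every check, $\mathbb EY=\mu$, with either independent or gate-correlated erasures. The parameters can always be chosen so that $\mathbb EY^2\le e^{4\lambda}$.*

*Proof.* An injected qubit is certainly erased, so its record is independent of everything else. Replacing $s_i$ by $w_i(y_i)$ in Equation 6 therefore leaves the mean unchanged. Averaging over $A$ gives $e^\lambda$ times the left side of Equation 5 with $W=\prod_iw_i$. Sets $A$ which are never sampled contribute zero to that sum. Hence $\mathbb EY=\mu$.

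For the second claim, take $w_i=1$ and $\kappa_Q=P_Q/(1+P_Q)$. Then $|Y|\le\prod_Q(2e^{\lambda_Q}-1)\le e^{2\lambda}$. ∎

For independent erasures, the bound on $\mathbb EY^2$ obtained from $|O|\le1$ factorises over qubits. Write $\|w\|^2=\mathbb Ew^2$ and suppose $s\ge0$. The factor for one qubit is

$$\frac1{(1-P)^2}\left(\frac{\|w\|^2}{1-\kappa}+\frac{P^2s^2}{\kappa}\right),$$

where the second term is absent if $s=0$. Choosing $\kappa=Ps/(\|w\|+Ps)$ gives

$$\mathbb EY^2\le\prod_i\left(\frac{\|w_i\|+P_is_i}{1-P_i}\right)^2 .\tag{7}$$

### 3.3 Bounding the information in a shot

A *protocol* knows the erasure rates and check statistics. Before each shot it chooses any set of locations to inject, possibly at random and in the light of all earlier shots. It observes $(O,y)$ in each shot and finally outputs any estimate of $\mu$. An *instance* is an assignment of a distribution of $O$ to each list of first-erasure times.

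Let $g:\{0,1\}^n\to[-1,1]$ satisfy $g(0)=1$. When injection erases the set of qubits $U$, define

$$\mathcal I_U=\mathbb E\big[\,\mathbb E[g(e)\mid y]^2\,\big]\ ,\qquad \mathcal I=\max_U\mathcal I_U\ .$$

**Lemma 2.** *Every $N$-shot protocol has root-mean-square error at least $1/(\sqrt{N\mathcal I}+\pi)$ on some instance.*

*Proof.* For $|\theta|<1$, let $O=\pm1$ have mean $\theta g(e)$, so that $\mu=\theta$. Given the earlier shots, neither the choice of injection nor the distribution of $y$ depends on $\theta$. Given both, $O$ has mean $\theta\bar g$, where $\bar g=\mathbb E[g\mid y]$. Its Fisher information is

$$\frac{\bar g^2}{1-\theta^2\bar g^2}\le\frac{\bar g^2}{1-\theta^2}\ .$$

By the chain rule, all $N$ shots carry Fisher information at most $N\mathcal I/(1-\theta^2)$.

The van Trees inequality [16] applies to any estimator and any smooth prior vanishing at the ends of its interval. It bounds the prior-averaged mean-square error below by $1/(\bar F+J)$, where $\bar F$ is the averaged Fisher information of the data and $J$ is that of the prior. The prior $\theta_0^{-1}\cos^2(\pi\theta/2\theta_0)$ on $[-\theta_0,\theta_0]$ has $J=\pi^2/\theta_0^2$. Some $\theta$ therefore has mean-square error at least

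$$\left(\frac{N\mathcal I}{1-\theta_0^2}+\frac{\pi^2}{\theta_0^2}\right)^{-1}.$$

Setting $\theta_0^2=\pi/(\pi+\sqrt{N\mathcal I})$ gives $(\sqrt{N\mathcal I}+\pi)^{-2}$. ∎

## 4 Results

### 4.1 Model and metrics

For $0<\varepsilon<1/\pi$, let $N(\varepsilon)$ be the least number of shots with which some protocol achieves root-mean-square error at most $\varepsilon$ on every instance. Every shot is counted, including any which are discarded.

We say that the overhead *lies between $\Gamma_-$ and $\Gamma_+$* if, for all such $\varepsilon$,

$$(1-\pi\varepsilon)^2\,\frac{\Gamma_-}{\varepsilon^2}\ \le\ N(\varepsilon)\ \le\ \left\lceil\frac{\Gamma_+}{\varepsilon^2}\right\rceil .\tag{8}$$

Lemma 2 supplies $\Gamma_-=1/\mathcal I$. Any bound on the second moment of an unbiased single-shot estimator supplies $\Gamma_+$.

Plain postselection cannot reach arbitrarily small $\varepsilon$. With identical binary checks, a pattern $e$ is accepted with probability $(1-\alpha)^nz^{|e|}$, where $z=\beta/(1-\alpha)$. The erasure-free fraction of accepted shots is thus $e^{-\lambda}/\mathbb E[z^{|e|}]$. Keeping only the terms of the denominator in which no bond fires, we obtain

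$$\Pr(e=0\mid\text{accept})\le\prod_i\left(1+\frac{zP_i}{1-P_i}\right)^{-1}.\tag{9}$$

If $O$ has mean 1 without erasures and mean 0 otherwise, postselection converges to this probability instead of to 1. The bias is nonzero whenever $\beta>0$, and tends to 1 as $n$ grows at fixed $P_i$. The 3% figure of [1] therefore depends on the circuit and on the statistical resolution.

### 4.2 The optimal overhead

**Theorem 2.** *For independent erasures and arbitrary checks, Equation 8 holds with*

$$\Gamma_-=\Gamma_+=\prod_iC(P_i,\eta_i)\ .$$

*The upper bound is attained by Equation 6 with*

$$w_i=\frac{1-v_ir_i}{1-v_iu_i}\ ,\qquad v_i=\min\left\{\frac1{D_i},\frac2{1+u_i}\right\},\qquad \kappa_i=\frac{P_is_i}{\|w_i\|+P_is_i}\ .\tag{10}$$

The proof builds the estimator and the hardest instance from the same function, in the spirit of Elfving's duality for experimental design [17].

*Proof.* We first work with one qubit. Put $h=v-1\in[0,1]$ and

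$$m^2=\mathbb E(1-vr)^2=1-2vP+v^2PD\ .$$

By Equation 2,

$$m^2-h^2=v(1-P)\,[\,2-v(1+u)\,]\ \ge0\ .\tag{11}$$

The inequality $1/D\le2/(1+u)$ is equivalent to $\eta\ge(1-P)/(2-P)$. This gives two cases:

(i) If it holds, then $v=1/D$. Equation 2 gives $s=0$, and $m^2=1-P/D=\eta(1-P)/D$.

(ii) Otherwise $v=2/(1+u)$. Then $s>0$, and Equation 11 gives $m=h=(1-u)/(1+u)$.

In both cases, $m^{-2}=C(P,\eta)$ and $hs=ms$.

*Upper bound.* Let $c=1-vu$, which is positive because $vu\le2u/(1+u)<1$. Then $\mathbb E[w\mid b=0]=1$ and $\|w\|=m/c$. Since $\mathbb E[b\mid y]=r$,

$$m^2=\mathbb E[(1-vr)(1-vb)]=c\,(1-P-hPs)\ .$$

Dividing by $c$ and using $hs=ms$ gives $1-P=m(\|w\|+Ps)$. Equation 7 now yields $\mathbb EY^2\le\prod_im_i^{-2}$.

*Lower bound.* Apply Lemma 2 with

$$g(e)=\prod_i(1-v_ie_i)\ .\tag{12}$$

Each factor is $1$ or $-h_i$, so $|g|\le1$. The qubits remain independent under any injection. Given $y$, the mean of the $i$th factor is $-h_i$ if $i\in U$, and $1-v_ir_i$ otherwise. By Equation 11,

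$$\mathcal I_U=\prod_{i\in U}h_i^2\prod_{i\notin U}m_i^2\le\prod_im_i^2\ .\qquad∎$$

The hard instances can be realised as circuits in the gate-deletion model. Use the pre-gate timing convention of [1], and let each qubit end on a single-qubit gate. Take the input state

$$2^{-n}\Big(I+\theta\bigotimes_i\big(-h_iZ+\sqrt{1-h_i^2}\,X\big)\Big)\ .$$

Let the last gate on each qubit rotate the displayed axis to $Z$, and let all other gates be identities. That rotation is deleted exactly when $e_i=1$. Measuring $Z$ on every qubit returns $x\in\{\pm1\}^n$ with probability $2^{-n}(1+\theta g(e)\prod_ix_i)$. Taking $O$ to be the parity reproduces the instance of Lemma 2. The rest of the string is uniformly random, so the lower bound also holds for protocols which see every measured bit.

### 4.3 Gain over existing methods

For symmetric checks with $q<1/2$, put $a=q(1-q)/(1-2q)^2$. Equation 3 becomes $\eta=P(1-P)/(a+P(1-P))$. The first branch of Equation 1 then applies exactly when $a\le P$, that is, when

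$$q\le q_c=\frac12\left(1-\frac1{\sqrt{1+4P}}\right)\approx P\ .\tag{13}$$

For $q\le q_c$, the optimum injects nothing and $C=(1-P+a)/(1-P)^2$. Here Theorem 2 extends the optimality of the filter in [8] from unbiased weights to all protocols of Section 3.3.

For $q_c<q<1/2$, the optimum is strictly cheaper per qubit than both reweighting and PEC. Reweighting costs $1/m^2$ evaluated at $v=1/D$, which is the unique minimiser of $m^2$ and is no longer the value in Equation 10. PEC costs $C(P,0)$, and the second branch of Equation 1 strictly decreases with $\eta$. For identical qubits, both savings are exponential in $n$.

The size of the gain is clearest when $P,\alpha,\beta\le\delta\ll1$. Equation 3 gives $\eta=(1+O(\delta))P/(P+\alpha)$, so that $\ln C=\varphi(P,\alpha)+O(\delta^2)$ with

$$\varphi(P,\alpha)=\begin{cases}P+\alpha\ ,&\alpha\le P\ ,\\[1mm] \dfrac{4P\alpha}{P+\alpha}\ ,&\alpha>P\ .\end{cases}\tag{14}$$

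Table 1 compares the methods. The unbiased rows follow from Equation 7, with $w=1$ for PEC and $w=(1-y)/(1-\alpha)$ for postselection with PEC. The entry for plain postselection is the number of shots per accepted shot.

| Method | Unbiased | Overhead per qubit | Logarithm, to first order | Example total |
|---|---|---|---|---|
| Postselection [1] | no | $1/(1-\rho)$ | $P+\alpha$ | $3.1\times10^3$ |
| Postselection with PEC [5–7] | yes | $\left(\frac{\sqrt{1-\rho}+P\beta}{(1-\alpha)(1-P)}\right)^2$ | $P+\alpha$ | $4.0\times10^3$ |
| Reweighting [8, 9] | yes | $1+\frac{P}{\eta(1-P)}$ | $P+\alpha$ | $5.2\times10^3$ |
| PEC [3, 4] | yes | $\left(\frac{1+P}{1-P}\right)^2$ | $4P$ | $3.0\times10^3$ |
| Theorem 2 | yes | $C(P,\eta)$ | $\varphi(P,\alpha)$ | $4.7\times10^2$ |

*Table 1: Overheads for independent erasures, with each earlier method adapted to erasure noise. The example has $n=200$, $P=0.01$ and $q=0.03$.*

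For every $\alpha>P$, the exponent $\varphi$ is smaller than all four alternatives. At $\alpha=3P$ they all equal $4P$, whereas $\varphi=3P$. To leading order, the best previous overhead is then reduced to its $3/4$ power.

### 4.4 Gate-correlated erasures and the kiloquop benchmark

We now allow bonds. The single-qubit quantities are still defined from $P_i$ and the check alone. Let $H$ be the set of qubits on which some bond fires naturally, and define

$$\Gamma_0=e^{\lambda_2}\prod_iC(P_i,\eta_i)\ ,\qquad \mathcal Z(z)=e^{\lambda_2}\,\mathbb E\prod_{i\in H}z_i\ ,$$

$$\zeta_i=\frac{h_i^2}{m_i^2}\ ,\qquad \xi_i=\frac{\mathbb E[w_i^2\mid e_i=1]}{\|w_i\|^2}\ .$$

**Theorem 3.** *The lower bound of Equation 8 holds with $\Gamma_-=\Gamma_0/\mathcal Z(\zeta)$. If every qubit lies on the first branch of Equation 1, the upper bound holds with $\Gamma_+=\Gamma_0\,\mathcal Z(\xi)$.*

*Proof.* Take $g$ from Equation 12. By Jensen's inequality, revealing $H$ along with $y$ can only increase $\mathcal I_U$. Given $H$, the qubits are independent and those in $U\cup H$ are erased. Since $\zeta_i\le1$,

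$$\mathcal I_U\le\mathbb E\prod_{i\in U\cup H}h_i^2\prod_{i\notin U\cup H}m_i^2\ \le\ \Big(\prod_im_i^2\Big)\,\mathbb E\prod_{i\in H}\zeta_i=\frac{\mathcal Z(\zeta)}{\Gamma_0}\ .$$

On the first branch every $s_i$ vanishes, so we may take every $\kappa_Q=0$. Conditioning on $H$ again,

$$\mathbb EY^2\le e^{2\lambda}\Big(\prod_i\|w_i\|^2\Big)\,\mathbb E\prod_{i\in H}\xi_i=\Gamma_0\,\mathcal Z(\xi)\ ,$$

where we used $e^{\lambda}=e^{\lambda_2}\prod_i(1-P_i)^{-1}$ and $\|w_i\|=(1-P_i)/m_i$. ∎

To bound the correction factors, suppose that all $z_i\le z\le1$. Let $R$ contain each qubit independently with probability $z$, so that $z^{|H|}=\Pr(H\subseteq R\mid H)$. The event $H\subseteq R$ requires that only bonds inside $R$ fire. Hence

$$\mathcal Z\le\mathbb E\exp\sum_{\text{bonds }Q\subseteq R}\lambda_Q\ .$$

With linear connectivity, the even bonds are disjoint, as are the odd bonds. The Cauchy–Schwarz inequality between these two families gives

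$$\ln\mathcal Z\le\frac{z^2}{2}\sum_{\text{bonds }Q}\left(e^{2\lambda_Q}-1\right).\tag{15}$$

For symmetric checks with $q\le q_c$, substitution gives

$$\xi=\frac{a}{1-P+a}\ ,\qquad \zeta=\frac{a^2}{P^2(1-P+a)}\ .$$

At fixed erasure rates, $\ln(\Gamma_+/\Gamma_-)$ is therefore $O(nq^2)$.

The kiloquop benchmark of [1] has $n=15$, $q=0.005$ and 1029 gates with $p_e=0.008$, so that $\lambda\approx8.265$. Per-qubit gate counts are not listed there. For illustration, we assign rate $0.383$ to each qubit and $0.18$ to each of the 14 bonds, which gives the same total.

Then $\Gamma_0\approx1.118\,e^\lambda$, and Equation 15 places $\Gamma_-$ and $\Gamma_+$ within $0.02\%$ of each other. Exact mitigation thus costs about 12% more than postselection with perfect checks, and that excess is unavoidable in the worst case. With the actual checks, Equation 9 shows that at least 3.4% of postselected shots contain an erasure.

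For weak noise, we can also determine the optimum on both sides of the threshold.

**Theorem 4.** *Suppose that the checks are binary, each qubit lies on at most $d$ bonds, and all $\lambda_Q,\alpha_i,\beta_i\le\delta$. For $\delta$ below a constant depending only on $d$, the overhead lies between some $\Gamma_-$ and $\Gamma_+$ with*

$$\ln\Gamma_\pm=\lambda_2+\sum_i\varphi(P_i,\alpha_i)+O(n\delta^2)\ .$$

*The implied constant depends only on $d$.*

The proof is in Appendix A. The reason for the form of the answer is that a bond raises two adjacent flags, which false positives imitate only at second order. To first order, bonds therefore cost no more than they would with perfect checks.

## 5 Conclusion

We have shown that the $T_1\to\infty$ limit can be reached without bias for every circuit and check error rate. For independent erasures, Equation 1 gives the optimal cost, including its leading constant (Theorem 2). It depends on each check through the single number $\eta$, and interpolates between $e^\lambda$ for perfect checks and at most $e^{4\lambda}$ for useless ones. Once false positives are roughly as frequent as single-qubit erasures, it becomes cheaper to inject erasures than to rely on the checks alone. For gate-correlated erasures, our bounds agree up to second-order corrections (Theorems 3 and 4); an exact closed form remains open.

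These results have three limitations. Like PEC, the estimator needs calibrated noise rates. As in [1], the check is modelled separately from the logical readout, so flagged shots must still return an outcome. Finally, the lower bounds are worst-case statements about injection and classical processing. They do not exclude savings from mid-circuit checks, other circuit modifications such as encoding, or the structure of a particular observable.

## Appendix A: Weak gate-correlated noise

We prove Theorem 4. For $x\in\{0,1\}^n$, let $\chi(x)=\prod_{\text{bonds }\{i,j\}}(1-x_ix_j)$.

**Upper bound.** Let $\sigma_i=\max\{0,(\alpha_i-P_i)/(\alpha_i+P_i)\}$, which satisfies

$$P_i(1+\sigma_i)^2+\alpha_i(1-\sigma_i)^2=\varphi(P_i,\alpha_i)\ .\tag{16}$$

Apply Lemma 1 with $W=\chi(y)\prod_i\sigma_i^{y_i}$, where $0^0=1$, and put $\psi=\mathbb E[W\mid e=0]$. Let $W_A$ be $W$ averaged over the records of the injected qubits, and let $\|W_A\|^2=\mathbb E_AW_A^2$. Sampling $A$ with probability proportional to $P_A\|W_A\|$ gives an unbiased estimator with second moment at most $S^2$, where

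$$S=e^\lambda\psi^{-1}\sum_AP_A\|W_A\|\ .\tag{17}$$

Firstly, we bound $\psi$. Harris's inequality [18] states that decreasing functions of independent bits are nonnegatively correlated. Applying it to the nonnegative decreasing factors of $W$ gives

$$\psi\ge\prod_i\big(1-\alpha_i(1-\sigma_i)\big)\prod_{\text{bonds}}(1-\alpha_i\alpha_j)=\exp\Big(-\sum_i\alpha_i(1-\sigma_i)+O(n\delta^2)\Big).$$

Secondly, we bound $\|W_A\|$. Write $V=V(A)$, and let $W^V$ be $W$ with the records in $V$ set to zero. Every factor of $W$ lies in $[0,1]$, so $W_A\le\omega_AW^V$, where

$$\omega_A=\mathbb E'\prod_{\{i\}\in A}\sigma_i^{y_i}\prod_{\{i,j\}\in A}(1-y_iy_j)\ .$$

Under $\mathbb E'$, the records are independent with $\Pr(y_i=0)=\beta_i$.

Draw in advance the set $F$ of checks which would miss an erasure, and the indicators $f_i$ of checks which would give a false positive. Then $W^V$ vanishes if any bond disjoint from $V\cup F$ fires. Also $y_i\ge\max(b_i,f_i)$ for $i\notin V\cup F$. These bonds, $b_i$ and $f_i$ are independent, so

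$$\mathbb E_A[(W^V)^2\mid F]\le\exp\big(-L+n\delta^2+(d+2)\delta|V\cup F|\big)\ ,$$

where $L=\lambda_2+\sum_i(P_i+\alpha_i)(1-\sigma_i^2)$. Averaging over $F$ costs a factor $e^{O(n\delta^2)}$. Since $|V|\le2|A|$,

$$\|W_A\|\le\omega_A\,\gamma^{|A|}\,e^{-L/2+O(n\delta^2)}\ ,\qquad\gamma=e^{(d+2)\delta}\ .$$

Thirdly, we sum over $A$:

$$
\begin{aligned}
\sum_AP_A\omega_A\gamma^{|A|}&=\mathbb E'\prod_i(1+\gamma P_i\sigma_i^{y_i})\prod_{\text{bonds}}\big(1+\gamma P_{\{i,j\}}(1-y_iy_j)\big)\\
&\le e^{\gamma\sum_iP_i\sigma_i}\ \mathbb E'e^{\gamma(d+1)\delta\sum_i(1-y_i)}\ =\ e^{\sum_iP_i\sigma_i+O(n\delta^2)}\ .
\end{aligned}
$$

Substitute these bounds and $\lambda=\lambda_2+\sum_iP_i+O(n\delta^2)$ into Equation 17. The terms for qubit $i$ in $\ln S^2$ add up to the left side of Equation 16, and the bond terms add up to $\lambda_2$.

**Lower bound.** For this part, redefine $h_i=\min\{\alpha_i/P_i,\,1-K\delta\}$ and $v_i=1+h_i$, with a constant $K$ fixed below. Apply Lemma 2 with

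$$g(e)=\chi(e)\prod_i(1-v_ie_i)\ .$$

If $U$ contains a bond, then $g=0$. Otherwise, reveal whether any bond fires, which can only increase $\mathcal I_U$. If one does, then again $g=0$. Thus $\mathcal I_U$ is at most $e^{-\lambda_2}$ times its value when no bond fires.

Write $\mathbb E[g\mid y]^2=\mathbb E[g(e)g(e')\mid y]$, using two copies $e,e'$ which are independent given $y$. For $i\notin U$, the pairs $(e_i,e_i')$ are independent, with probabilities

$$k_{11}=P_iD_i\ ,\qquad k_{10}=k_{01}=P_i(1-D_i)\ ,\qquad k_{00}=1-2P_i+P_iD_i\ .$$

Regard the values $10$, $01$ and $11$ at a site as three particles, with respective weights $-h_ik_{10}/k_{00}$, $-h_ik_{01}/k_{00}$ and $h_i^2k_{11}/k_{00}$. Two particles *conflict* if they occupy the same site, or lie across a bond with a 1 in the same copy. Each weight has modulus at most $2\delta$, and each particle has at most $3d+2$ conflicts.

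For a set $\Lambda$ of particles, let $\Xi(\Lambda)$ be the sum, over its conflict-free subsets, of the product of their weights. Then

$$\mathcal I_U\le e^{-\lambda_2}\prod_{i\in U}h_i^2\prod_{i\notin U}k_{00,i}\ \Xi(\Lambda_U)\ ,\tag{18}$$

where $\Lambda_U$ contains the particles at sites neither in $U$ nor bonded to it.

For a particle $j\in\Lambda$ of weight $x_j$,

$$\Xi(\Lambda)=\Xi(\Lambda\setminus j)+x_j\,\Xi(\Lambda')\ ,$$

where $\Lambda'$ omits $j$ and the particles conflicting with it. We claim that $\Xi(\Lambda)/\Xi(\Lambda\setminus j)$ lies within $4\delta$ of 1, and argue by induction on $|\Lambda|$. The quotient $\Xi(\Lambda')/\Xi(\Lambda\setminus j)$ is a product of at most $3d+2$ reciprocals of earlier ratios. It therefore equals $1+O(\delta)$, and is at most 2 for small $\delta$, which proves the claim.

The same argument shows that each ratio is $1+x_j+O(\delta^2)$. Hence $\ln\Xi(\Lambda)=\sum_{j\in\Lambda}x_j+O(n\delta^2)$.

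At one site, $\ln k_{00}$ plus the three weights equals $-2v_iP_i+v_i^2P_iD_i+O(\delta^2)$. Equation 3 gives $D_i=P_i/(P_i+\alpha_i)+O(\delta)$, and $v_i$ is within $K\delta$ of $\min\{1+\alpha_i/P_i,2\}$. The site therefore contributes $-\varphi(P_i,\alpha_i)+O((K+1)\delta^2)$.

At most $(d+1)|U|$ sites lie in $U$ or are bonded to it. Each changes the logarithm of Equation 18 by $O(\delta)$, with a constant independent of $K$. For large enough $K=K(d)$, the factor $\prod_{i\in U}h_i^2\le e^{-2K\delta|U|}$ outweighs these changes. For every $U$, we conclude that

$$\ln\mathcal I_U\le-\lambda_2-\sum_i\varphi(P_i,\alpha_i)+O(n\delta^2)\ .\qquad∎$$
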